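# A short proof that the locus of singular one-dimensional sheaves on the plane is singular of codimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be the moduli space of stable sheaves on $\mathbb P^2$ with Hilbert polynomial $dm-1$, where $d\ge4$. Iena and Leytem proved that the sheaves which are not locally free on their support form a singular subvariety of codimension 2. We deduce this from one application of Serre duality and one example, without any explicit model of $M$. The proof works unchanged for every Hilbert polynomial $dm+c$ with $\gcd(d,c)=1$.

## 1. Introduction

We work over an algebraically closed field $k$ of characteristic zero, and all points are closed points. Let $d>0$ and $c$ be coprime integers. Let $M=M_{dm+c}(\mathbb P^2)$ be the Simpson moduli space of semistable sheaves with Hilbert polynomial $dm+c$. The Fitting support of a sheaf in $M$ is a plane curve of degree $d$. Let $M'\subset M$ be the closed subset of *singular sheaves*, those that are not locally free on their Fitting support. We give $M'$ its reduced structure.

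**Theorem.** *If $d\ge4$, then $M'$ has codimension 2 in $M$ and is singular. More precisely, there are sheaves $F\in M$ that fail to be locally free on their support at two distinct points, and $T_FM'=T_FM$ for every such $F$.*

### Previous results

For $d=3$, the variety $M'$ is smooth of codimension 2 [I1]. For $d=4$, Iena [I2] showed, with the help of computer algebra, that it is singular of codimension 2. Iena and Leytem [IL, Theorem 1.1] proved the same for $c=-1$ and all $d\ge4$.

Theirs is the only proof of this result that I know of. It uses Maican's resolutions [Ma] and the moduli space of Kronecker modules to describe an open subset of $M$ as a projective bundle over an open subset of a Hilbert scheme of points. A theorem of Yuan [Y1] bounds the dimension of the complement. The fibres of $M'$ are then computed over reduced configurations and over configurations with one double point, using a freeness criterion for ideals of curvilinear schemes. Singularity follows by generic smoothness.

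The inequality $\operatorname{codim}M'\ge2$ can also be deduced from two substantial theorems: Yuan's theorem on the dimension of the fibres of the support map [Y2], and the irreducibility of compactified Jacobians of integral plane curves [AIK]. That argument does not address singularity.

### What is new

The proof below uses none of these results or constructions. Near a point of the plane, a sheaf in $M$ is the cokernel of a square matrix. We show that, as the sheaf moves in $M$, the values of these matrices at two given points vary freely and independently. This one lemma holds at every point of $M$, so no exceptional locus needs separate treatment. It gives the codimension by counting equations, and the singularity by adding two tangent spaces.

The argument also extends the theorem of [IL] from $c=-1$ to all $c$ prime to $d$. Section 5, which is not needed for the Theorem, shows in addition that every irreducible component of $M'$ has codimension 2.

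The method has classical antecedents. The vanishing in the lemma is a twisted form of the one that proves $M$ smooth [LP1]. In positive rank, non-locally-free sheaves are likewise studied as degeneracy loci of a presentation of the family; see [LP2] and [HL, §9.2]. Criterion (2) below appears for quartics in [I2], and ideal sheaves of singular points of curves also provide the singular sheaves in [I2, IL].

### Standard facts used

Apart from basic commutative algebra and dimension theory, we use only the following.

**(A)** The space $M$ is a smooth irreducible variety whose points are the isomorphism classes of stable sheaves with Hilbert polynomial $dm+c$. There is a universal sheaf $\mathcal U$ on $M\times\mathbb P^2$, flat over $M$. See [LP1] and [HL, §§4.5–4.6]. We put $N=\dim M$.

**(B)** Pulling back $\mathcal U$ along a tangent vector $v\colon\operatorname{Spec}k[\varepsilon]\to M$ at $F$ gives an extension
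$$0\to F\xrightarrow{\ \varepsilon\ }\mathcal U_v\to F\to0 .$$
Sending $v$ to the class of this extension is an isomorphism $T_FM\cong\operatorname{Ext}^1(F,F)$ [HL, Corollary 4.5.2].

**(C)** For coherent sheaves $F,G$ on $\mathbb P^2$ we have $\operatorname{Ext}^3(F,G)=0$ and $\operatorname{Ext}^2(F,G)\cong\operatorname{Hom}(G,F(-3))^*$ (Serre duality).

**(D)** If $F\in M$ and $j>0$, then $\operatorname{Hom}(F,F(-j))=0$, because both sheaves are semistable and the target has smaller slope [HL, Proposition 1.2.7].

## 2. Local matrices

Write $F|_p=F_p/\mathfrak m_pF_p$ for the fibre of $F$ at $p$, regarded also as a skyscraper sheaf. Write $\operatorname{Mat}_r$ for the space of $r\times r$ matrices over $k$.

Let $F\in M$ and let $p$ be a point of its support. Put $R=\mathcal O_{\mathbb P^2,p}$ and $r=\dim F|_p$. Since $F$ is pure of dimension one, $F_p$ is a torsion $R$-module of depth one. By the Auslander–Buchsbaum formula, its minimal free resolution has the form
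$$0\to R^r\xrightarrow{\ A_0\ }R^r\xrightarrow{\ \pi\ }F_p\to0,\qquad A_0(p)=0. \tag{1}$$

The Fitting support is defined at $p$ by $f=\det A_0$, a nonzero non-unit. If $r=1$, then $F_p\cong R/(f)$. Conversely, if $F_p$ is free over $R/(f)$, then $F_p\cong(R/(f))^r$. Comparing Fitting ideals gives $(f)=(f^r)$, so $r=1$. Hence
$$F\text{ is not locally free on its support at }p\iff\dim F|_p\ge2. \tag{2}$$

The presentation (1) extends to the universal sheaf. Indeed, by Nakayama's lemma $\pi$ lifts to a surjection $\mathcal O^r\to\mathcal U$ near $(F,p)$. By flatness, its kernel restricts on $\{F\}\times\mathbb P^2$ to the kernel of $\pi$. By Nakayama's lemma again, it is generated near $(F,p)$ by lifts of the $r$ columns of $A_0$.

So on a neighbourhood of $(F,p)$ in $M\times\mathbb P^2$ we have $\mathcal U=\operatorname{coker}A$, where $A$ is an $r\times r$ matrix of regular functions with $A(F,\cdot)=A_0$. For $(G,u)$ in this neighbourhood,
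$$\dim G|_u=r-\operatorname{rank}A(G,u). \tag{3}$$

Keeping the point $p$ fixed, define
$$a_p(G)=A(G,p).$$
This is a morphism from a neighbourhood of $F$ in $M$ to $\operatorname{Mat}_r$, with $a_p(F)=0$. Let $\delta_p\colon T_FM\to\operatorname{Mat}_r$ be its differential at $F$.

## 3. The lemma

**Lemma.** *Let $F\in M$ and let $p\ne q$ be points of its support. Put $r=\dim F|_p$ and $s=\dim F|_q$. Then*
$$(\delta_p,\delta_q)\colon T_FM\to\operatorname{Mat}_r\oplus\operatorname{Mat}_s$$
*is surjective. In particular, $\delta_p$ is surjective.*

*Proof.* Let $K$ be the kernel of the surjection $F\to F|_p\oplus F|_q$. The reduced scheme $\{p,q\}$ is the intersection of a line and a conic. Multiplication by their equations gives a surjection $F(-1)\oplus F(-2)\to K$. By (C), the functor $\operatorname{Ext}^2(F,-)$ is right exact, so $\operatorname{Ext}^2(F,K)$ is a quotient of
$$\operatorname{Ext}^2\bigl(F,F(-1)\oplus F(-2)\bigr)\cong\operatorname{Hom}(F,F(-2))^*\oplus\operatorname{Hom}(F,F(-1))^*.$$
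This is zero by (D). The long exact sequence now shows that
$$\operatorname{Ext}^1(F,F)\to\operatorname{Ext}^1(F,F|_p)\oplus\operatorname{Ext}^1(F,F|_q) \tag{4}$$
is surjective.

It remains to identify (4) with $(\delta_p,\delta_q)$, up to sign. The sheaf $F|_p\cong k^r$ is supported at $p$, so Ext into it can be computed on stalks from (1). Since $A_0(p)=0$, we get
$$\operatorname{Ext}^1(F,F|_p)=\operatorname{Ext}^1_R(F_p,k^r)=\operatorname{Hom}_R(R^r,k^r)=\operatorname{Mat}_r.$$

Let $v\in T_FM$. The pullback of $A$ along $v$ has the form $A_0+\varepsilon A_1$, where $A_1$ is a matrix over $R$ with $A_1(p)=\delta_p(v)$. The stalk $(\mathcal U_v)_p$ is the cokernel of $A_0+\varepsilon A_1$. The quotient map $\tilde\pi\colon R[\varepsilon]^r\to(\mathcal U_v)_p$ therefore lifts $\pi$ and satisfies
$$\tilde\pi A_0=-\varepsilon\,\tilde\pi A_1 .$$
This says that the stalk at $p$ of the extension in (B) is represented by the cocycle $-\pi A_1\colon R^r\to F_p$. Its image in $\operatorname{Mat}_r$ is $-A_1(p)=-\delta_p(v)$. The same computation applies at $q$. ∎

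## 4. Proof of the Theorem

**Step 1: $\dim M'\le N-2$.** Put
$$\Sigma_r=\{(F,p)\in M\times\mathbb P^2:\dim F|_p=r\},\qquad\Sigma=\bigcup_{r\ge2}\Sigma_r.$$
Since $\mathcal U$ is coherent, $\Sigma$ is closed, each $\Sigma_r$ is locally closed, and only finitely many $\Sigma_r$ are nonempty. By (2), $M'$ is the image of $\Sigma$ in $M$.

Let $(F,p)\in\Sigma_r$ with $r\ge2$. By (3), near this point $\Sigma_r$ is the common zero set of the $r^2$ entries of $A$. By the Lemma, their differentials at $(F,p)$ are linearly independent. Hence
$$\Sigma_r\text{ is empty or of pure dimension }N+2-r^2. \tag{5}$$
It follows that $\dim M'\le\dim\Sigma\le N-2$.

**Step 2: a sheaf that is non-free at exactly two points.** Consider the curve
$$C:\quad x^2y^{d-2}=z^{d-1}(y+z).$$
As a polynomial in $x$ over $k[y,z]$, its equation is primitive and Eisenstein at the prime $y+z$. So $C$ is integral. Because $d\ge4$, it is singular at $p=(1:0:0)$ and at $q=(0:1:0)$.

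Let $J\subset\mathcal O_C$ be the ideal sheaf of $\{p,q\}$, let $o$ be a smooth point of $C$, and put
$$E=J\otimes\mathcal O_C(n\,o),\qquad n=c-\chi(J).$$
Then $E$ has Hilbert polynomial $dm+c$, and it is torsion-free of rank one on the integral curve $C$. Every nonzero proper subsheaf has finite colength, hence the same multiplicity $d$ and smaller Euler characteristic. So $E$ is stable, and $E\in M$.

Since $C$ is singular at $p$, the fibre $E|_p\cong\mathfrak m_{C,p}/\mathfrak m_{C,p}^2$ has dimension 2. The same holds at $q$. At all other points of $C$, the sheaf $E$ is invertible.

**Step 3: $\dim M'\ge N-2$.** Let $X$ be an irreducible component of $\Sigma_2$ through $(E,p)$. By (5), $\dim X=N-2$. By Step 2, the fibre of $X\to M'$ over $E$ is finite and nonempty. By the theorem on the dimension of fibres, the image of $X$ has dimension $N-2$. Together with Step 1, this shows that $M'$ has codimension 2.

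**Step 4: $M'$ is singular.** Let $F\in M$ fail to be locally free on its support at two distinct points $p$ and $q$. For example, take $F=E$.

By the Lemma, the schemes $a_p^{-1}(0)$ and $a_q^{-1}(0)$ are smooth near $F$, with tangent spaces $\ker\delta_p$ and $\ker\delta_q$ at $F$. By (2) and (3), all their points lie in $M'$. Near $F$ they are therefore subvarieties of $M'$, and so
$$T_FM'\supseteq\ker\delta_p+\ker\delta_q.$$

The right-hand side is all of $T_FM$. Indeed, given $v\in T_FM$, the Lemma provides $w$ with $\delta_p(w)=0$ and $\delta_q(w)=\delta_q(v)$. Then $w\in\ker\delta_p$ and $v-w\in\ker\delta_q$.

Thus $\dim T_FM'=N>\dim M'$, and $F$ is a singular point of $M'$. ∎

Taking $c=-1$ gives [IL, Theorem 1.1].

## 5. A supplement: pure codimension

**Proposition.** *Every irreducible component of $M'$ has codimension 2 in $M$.*

*Proof.* Near any point of $\Sigma_r$ with $r\ge2$, the morphism $A$ to $\operatorname{Mat}_r$ is smooth by the Lemma, and hence open. Matrices of corank exactly 2 are dense among matrices of corank at least 2. By (3), $\Sigma_2$ is therefore dense in $\Sigma$. By (5), every irreducible component $X$ of $\Sigma$ has dimension $N-2$. The images of these components are closed and cover $M'$, so it suffices to show that each image has dimension $N-2$.

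Consider
$$W=\{(F,p,q):p\ne q,\ (F,p)\in\Sigma,\ (F,q)\in\Sigma\}\subset M\times\mathbb P^2\times\mathbb P^2.$$
By (3) and the Lemma, the part of $W$ where $\dim F|_p=r$ and $\dim F|_q=s$ is locally cut out by $r^2+s^2\ge8$ functions with independent differentials. Hence $\dim W\le N+4-8=N-4$.

Suppose the image of $X$ in $M$ had dimension less than $N-2$. Then every nonempty fibre of $X\to M$ would be infinite. So $X$ would lie in the image of $W$ under $(F,p,q)\mapsto(F,p)$. This contradicts $\dim X>\dim W$. ∎
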